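\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\title{Curves of any degree in the symmetric square with positive self-intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a smooth curve of genus $g$ and $B\subset C^{(2)}$ an irreducible curve of degree $d\geq2$ with $B^2>0$. We prove that if $g\geq d^2$, then $B$ is the pull-back of a curve of smaller degree by a covering $C\to C'$. The bound is optimal for every $d$. Under a hypothesis on the monodromy, automatic in degree three, we identify the remaining curves for $g>d(d+1)/2$. We also prove that $g<p_a(B)<2g-1$ is impossible, whatever the degree.
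\end{abstract}

\noindent\textbf{Keywords}: Symmetric product, correspondence, curves in surfaces, Brill-Noether range.

\section{Introduction}

In this paper we determine, for every degree, where the curves with positive self-intersection in the symmetric square of a curve of large genus come from. By a \emph{pair} $(C,B)$ we mean a smooth curve $C$ and an irreducible curve $B\subset C^{(2)}$ which is neither the diagonal nor a coordinate curve $C_P$. Its \emph{degree} is $d=B\cdot C_P$.

S\'aez \cite{S2} classified the pairs of degree two with $B^2>0$ by means of dihedral group actions. In her list, either $g(C)\leq3$, or $C$ is hyperelliptic and $B^2=4$. In \cite{S3} she treated the pairs of degree three defined by an action of $A_4$, $S_4$ or $A_5$. In general no finite group is available, and the classification was left open already for $d=3$.

There is an obvious source of pairs of unbounded genus. Let $(C',B')$ be a pair of degree $d'$ and $f:C\to C'$ a covering of degree $m$. Then $B=(f^{(2)})^*B'$ has degree $md'$, and $B^2=m^2B'^2$. We call $(C,B)$ the \emph{pull-back} of $(C',B')$. A pair is \emph{primitive} if it is not a pull-back with $m\geq2$. Our main result says that there is no other source, and gives the exact range of genera of the primitive pairs.

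\begin{theorem}\label{main}
Every pair $(C,B)$ of degree $d$ with $B^2>0$ is the pull-back of a primitive pair $(C',B')$, of degree $d'$ dividing $d$, such that $B'^2>0$ and
\[
g(C')\leq d'^2-1.
\]
In particular, if $g(C)\geq d^2$ then $(C,B)$ is not primitive.

Conversely, for every $d\geq1$ and every $g\leq d^2-1$ there is a primitive pair of degree $d$ with $g(C)=g$ and $B^2>0$.
\end{theorem}

For instance, if $d$ is prime and $g(C)\geq d^2$, then $B$ is the pull-back of a line in $(\PP^1)^{(2)}=\PP^2$ by a covering $C\to\PP^1$ of degree $d$. For $d=2$ this is the dichotomy found in \cite{S2}.

The bound is attained as follows. Let $\varphi:C\to\PP^1$ have degree $d+1$, and let $\sigma$ be an automorphism of $C$, possibly the identity, which permutes the fibres of $\varphi$ and satisfies $\sigma^2=1$. We call the closure of
\[
\{\sigma(p)+q\ |\ \varphi(p)=\varphi(q),\ p\neq q\}
\]
a \emph{twisted trace curve} of $\varphi$. When it defines a pair, it has degree $d$ and self-intersection $d^2-g(C)$. For $\sigma=1$ these curves are classical (see \cite{Kou}). With large monodromy, they are the only primitive pairs in the upper half of the range.

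\begin{theorem}\label{second}
Let $(C,B)$ be a primitive pair of degree $d\geq3$ with $B^2>0$ and $g(C)>d(d+1)/2$. Assume that the monodromy group of the projection to $C$ of the preimage of $B$ in $C\times C$ is transitive on unordered pairs of sheets. Then $B$ is a twisted trace curve of a covering $C\to\PP^1$ of degree $d+1$.
\end{theorem}

The leading term $d^2/2$ cannot be lowered (Example \ref{plane}). We do not know whether the hypothesis on the monodromy is needed, and we do not list the primitive pairs of smaller genus. In degree three no hypothesis is required.

\begin{corollary}\label{three}
Let $(C,B)$ be a pair of degree three with $g(C)\geq6$. Then $B^2>0$ if and only if one of the following holds:
\begin{enumerate}
\item $B$ is the pull-back of a line by a triple covering $C\to\PP^1$. Here $B^2=9$.
\item $g(C)\leq8$ and $B$ is a twisted trace curve of a $g^1_4$. Here $B^2=9-g(C)$.
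\end{enumerate}
\end{corollary}

The work in \cite{S2,S3} was motivated by \cite[Question 8.6]{MPP}, which asks for curves $B$ in a surface $S$ with $B^2>0$ and $q(S)<p_a(B)<2q(S)-1$, the Brill-Noether range. There are such curves in some products $C\times C$ (\cite{AP,S2}). In symmetric squares they were excluded in degree two in \cite{S2}, and for the three groups above in \cite{S3}. We settle the question for all symmetric squares and all degrees.

\begin{theorem}\label{BN}
Let $C$ be a smooth curve of genus $g$. There is no irreducible curve $B\subset C^{(2)}$ with $B^2>0$ and $g<p_a(B)<2g-1$.
\end{theorem}

To prove Theorem \ref{main} we regard $B$ as a $d$-regular graph on the generic points of $C$, and we apply the Hodge index theorem to the endpoints of the paths of length two. For graphs attached to correspondences see \cite{Kr}, and \cite{HP}, where they are combined with intersection theory. The pairing of points that we use goes back to Mumford \cite{Mu}.

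The paper is organized as follows. Section \ref{s:self} expresses the invariants of $B$ in terms of an endomorphism of the Jacobian and gives the examples. Section \ref{s:back} contains the background on generic points, and Section \ref{s:deg} the basic inequality. In Section \ref{s:proof} we prove Theorems \ref{main} and \ref{second} and Corollary \ref{three}. In Section \ref{s:further} we prove Theorem \ref{BN} and compute a moduli dimension left as a conjecture in \cite{S2}.

\textbf{Notation:} All curves are complex and projective, and smooth curves are connected. For a pair $(C,B)$ of degree $d$ we put
\[
g=g(C),\qquad w=g-1,\qquad s=B^2,\qquad D=\pi_C^*B,
\]
where $\pi_C:C\times C\to C^{(2)}$ is the quotient map. The divisor $D$ is reduced and symmetric, and it is finite of degree $d$ over each factor. Its fibre over a point $y$ is denoted $Z_y$. We write $t_+=\max(t,0)$.

\section{Self-intersection and genus of $B$ in $C^{(2)}$}\label{s:self}

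The correspondence $D$ induces a symmetric endomorphism $T$ of the Jacobian of $C$. We view such endomorphisms as operators on $H=H^0(C,K_C)$, self-adjoint for the Hodge product, and take traces on $H$. The intersection formula for correspondences (see \cite[\S11.5]{BL}) gives
\begin{equation}\label{inter}
B\cdot B_1=dd_1-\tr(TT_1),\qquad s=d^2-\tr T^2,
\end{equation}
where $B_1$ is a second curve, with degree $d_1$ and endomorphism $T_1$. Likewise, $D$ meets the diagonal $\Delta\subset C\times C$ in $2d-2\tr T$ points. Since $\pi_C^*K_{C^{(2)}}=K_{C\times C}-\Delta$, adjunction gives
\begin{equation}\label{adj}
2p_a(B)-2=s+(2g-3)d+\tr T.
\end{equation}
If $d=1$, then $D$ is the graph of an involution and $s=1-g$.

\begin{lemma}\label{integ}
Let $U$ be a symmetric endomorphism of the Jacobian of $C$.
\begin{enumerate}
\item $\tr U^4\geq\tr U^2$.
\item If $0<\tr U^2\leq3$ and $g\geq3$, then $g=3$ and $U^2=1$.
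\end{enumerate}
\end{lemma}

\begin{proof}
The characteristic polynomial of $U$ on $H$ has integer coefficients, because its square is the one on $H^1(C,\mathbb Z)$. So the product of the nonzero eigenvalues is a nonzero integer. If there are $n\geq1$ of them, it follows that $\tr U^2\geq n$, and then $\tr U^4\geq(\tr U^2)^2/n\geq\tr U^2$.

If $\tr U^2\leq3$, the same observation shows that the nonzero eigenvalues either are all $\pm1$, or are the two roots of $\lambda^2\pm\lambda-1$. Thus $U^2$ or $U^2\pm U$ is a nonzero symmetric idempotent, of rank at most two in the second case. Since a Jacobian is indecomposable as a principally polarized abelian variety, this idempotent is the identity.
\end{proof}

\begin{lemma}\label{prim}
A pair is primitive if and only if the map $C\to C^{(d)}$, $y\mapsto Z_y$, is birational onto its image. Every pair is the pull-back of a primitive pair.
\end{lemma}

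\begin{proof}
If $B=(f^{(2)})^*B'$, then $Z_y=f^*Z'_{f(y)}$, so the map factors through $f$.

Conversely, let $f:C\to C'$ be the induced map to the normalization of the image. The set $D$ is a union of fibres of $f\times1$ and, by symmetry, of $1\times f$. Hence $B$ is the full preimage of $B'=f^{(2)}(B)$. It follows that $B'$ is neither the diagonal nor a coordinate curve. So $f^{(2)}$ is \'etale over the generic point of $B'$, and $B=(f^{(2)})^*B'$. By construction $y'\mapsto Z'_{y'}$ is birational onto its image.
\end{proof}

\begin{example}\label{trace}
For all $g\geq0$ and $d\geq1$, Riemann's Existence Theorem gives a covering $\varphi:C\to\PP^1$ of degree $d+1$ with $g(C)=g$ and monodromy $S_{d+1}$. Its trace curve $B$, with $\sigma=1$, is irreducible, and $Z_y=\varphi^*\varphi(y)-y$. So $(C,B)$ is primitive, $T=-1$ and $B^2=d^2-g$. This proves the converse part of Theorem \ref{main}. For a twisted trace curve one gets in the same way $T=-\sigma^*$ and $B^2=d^2-g$.
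\end{example}

\begin{example}\label{plane}
Let $C\subset\PP^2$ be smooth of degree $d\geq4$, let $b$ be a general symmetric bilinear form, and let $B=\{y+q\ |\ b(y,q)=0\}$. The ordered pairs of distinct sheets of $D\to C$ form an open subset of the fibre product of the embedding $C\to\check\PP^2$, $y\mapsto b(y,\cdot)$, with the finite secant map $C\times C\to\check\PP^2$. This fibre product is an ample divisor in $C\times C$, hence connected. It is smooth by generic smoothness, since $(b,y)\mapsto b(y,\cdot)$ is a smooth map. So the monodromy is doubly transitive. The pair is primitive and $g=(d-1)(d-2)/2$, but $T=0$, so $B$ is not a twisted trace curve.
\end{example}

\section{Background on generic points}\label{s:back}

Let $\Omega$ be an algebraic closure of $\CC(C)$, let $\G=\mathrm{Aut}(\Omega/\CC)$, and let $V=C(\Omega)\setminus C(\CC)$. A point of $V^n$ is a generic point of an irreducible curve in $C^n$, and two points are conjugate under $\G$ exactly when they define the same curve. In particular $\G$ is transitive on $V$. We write $\G_q$ for the stabilizer of $q\in V$.

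By Galois theory, an equivariant map from $V$ to the $n$-element subsets of $V$ comes from a morphism $C\to C^{(n)}$. Consequently, a $\G$-invariant partition of $V$ into finite classes is the partition into the fibres of a covering $C\to C'$.

Finitely many points of $V$ can be seen as morphisms $X\to C$ from one smooth curve, with $\CC(C)\subset\CC(X)\subset\Omega$. Put $N=[\CC(X):\CC(C)]$, and let $\Gamma_p\subset X\times C$ be the graph of $p$. We define the \emph{height} and the \emph{pairing} by
\[
h(p)=\frac{\deg p}{N},\qquad p\cdot q=\frac{\Gamma_p\cdot\Gamma_q}{2N}.
\]
They do not depend on $X$, and
\begin{equation}\label{signs}
p\cdot p=-w\,h(p),\qquad p\cdot q\geq0\quad\text{for }p\neq q.
\end{equation}
Let $v_p=p^*:H\to H^0(X,K_X)$. On the space of such linear maps we have the Euclidean product $\langle v,v'\rangle=\frac1N\mathrm{Re}\,\tr(v'^*v)$, where the adjoint is taken for the Hodge products. Note that $\langle v_pU,v_pU'\rangle=h(p)\,\mathrm{Re}\,\tr(U'^*U)$ for operators $U,U'$ on $H$.

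We extend $h$, $v$ and the pairing additively to finite sums $S$ of points, we identify a finite set with the sum of its points, and we write $|S|$ for the number of terms. The Lefschetz formula for $\Gamma_p\cdot\Gamma_q$ gives
\begin{equation}\label{hodge}
S\cdot S'=\tfrac12\bigl(|S|\,h(S')+|S'|\,h(S)\bigr)-\langle v_S,v_{S'}\rangle.
\end{equation}
In particular $S^2\leq|S|\,h(S)$.

An element $\gamma\in\G$ only changes the normalizing constant $N$. So it multiplies all heights and pairings by the same positive number $\chi(\gamma)$. The next lemma is the mass transport principle (cf.\ \cite{BLPS}) in this setting.

\begin{lemma}\label{mass}
Let $\Psi:V^2\to\mathbb R$ be supported on finitely many $\G$-orbits and satisfy $\Psi(\gamma p,\gamma q)=\chi(\gamma)\Psi(p,q)$. If $h(p_0)=h(q_0)=1$, then
\[
\sum_q\Psi(p_0,q)=\sum_p\Psi(p,q_0).
\]
\end{lemma}

\begin{proof}
We may assume that the support is the orbit of a single $(p,q)$. Let the corresponding curve have degrees $n_1,n_2$ over the two factors. The two sums are $n_1\Psi(p,q)/h(p)$ and $n_2\Psi(p,q)/h(q)$, and $h(p)/h(q)=n_1/n_2$.
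\end{proof}

\section{Degree $d$ curves}\label{s:deg}

In this section and the next, $(C,B)$ is a primitive pair with $g\geq2$, $d\geq2$ and $s>0$.

For $y\in V$, the fibre $Z_y$ is a set of $d$ points of $V$, whose graphs add up to $(y\times1)^*D$. We have $q\in Z_y$ if and only if $y\in Z_q$. Moreover,
\[
h(Z_y)=d\,h(y),\qquad v_{Z_y}=v_yT,\qquad Z_y^2=s\,h(y).
\]
Since $B$ is nef, for all $y,q\in V$ we have
\begin{equation}\label{nef}
Z_y\cdot q=Z_q\cdot y=\tfrac1{2N}\deg(y,q)^*\mathcal O(D)\geq0.
\end{equation}
For $y,y'\in V$ we put
\[
I_{yy'}=Z_y\cap Z_{y'},\qquad A_{yy'}=Z_y\setminus Z_{y'},
\]
\[
k_{yy'}=|I_{yy'}|,\qquad j_{yy'}=d-k_{yy'},\qquad c_{yy'}=I_{yy'}\cdot A_{yy'}.
\]
By Lemma \ref{prim}, $j_{yy'}\geq1$ whenever $y\neq y'$.

\begin{lemma}\label{local}
For $y\neq y'$ we have
\[
Z_y\cdot Z_{y'}\geq I_{yy'}\cdot Z_{y'}+c_{yy'}+j_{yy'}\,(y\cdot y'),
\]
and the three terms on the right are non-negative.
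\end{lemma}

\begin{proof}
The signs follow from \eqref{signs} and \eqref{nef}. Put $A=A_{yy'}$ and $A'=A_{y'y}$. Then $Z_y\cdot Z_{y'}=I_{yy'}\cdot Z_{y'}+c_{yy'}+A\cdot A'$, so it is enough to show that $q\cdot A'\geq y\cdot y'$ for every $q\in A$.

Suppose that $\Gamma_y$ and $\Gamma_{y'}$ meet with multiplicity $n$ over $\xi\in X$. Take local coordinates $t$ at $\xi$ and $\zeta$ at $q(\xi)$. The maps $y,y'$ agree modulo $t^n$, and hence so do the Weierstrass polynomials in $\zeta$ of $(y\times1)^*D$ and $(y'\times1)^*D$ at $(\xi,q(\xi))$. Cancelling the monic factor that corresponds to $I_{yy'}$, we see that the Weierstrass polynomials of $A$ and $A'$ agree modulo $t^n$. The first one vanishes on $\Gamma_q$, so the second one vanishes on $\Gamma_q$ to order at least $n$. We conclude by summing over $\xi$.
\end{proof}

From now on we fix $q\in V$ with $h(q)=1$. A \emph{partner} of $q$ is a point $q'\neq q$ with $k_{qq'}>0$, and its \emph{weight} is $a=a(q')=q\cdot q'\geq0$. A sum without an indicated range runs over the partners of $q$, which are finite in number. For every $y\in Z_q$, \eqref{signs} and \eqref{nef} give
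\begin{equation}\label{row}
\sum_{q'\in Z_y\setminus\{q\}}a(q')=w+Z_y\cdot q\geq w.
\end{equation}
For a partner $q'$ we define
\[
\Phi(q')=\sum_{y\in I_{qq'}}\ \sum_{y'\in A_{qq'}}(k_{yy'}+1).
\]

\begin{proposition}\label{basic}
$\displaystyle\sum a\,\Phi\leq d^4-\tr T^4-ds<d^2(d^2-1)$.
\end{proposition}

\begin{proof}
Let $h(p_0)=1$ and $S=\sum_{y\in Z_{p_0}}Z_y$. Then $v_S=v_{p_0}T^2$, so $S^2=d^4-\tr T^4$ by \eqref{hodge}. The terms $Z_y^2$ contribute $ds$ to $S^2$. By Lemma \ref{local},
\[
d^4-\tr T^4-ds\geq\sum_{y\neq y'\in Z_{p_0}}c_{yy'}+\sum_{y\neq y'\in Z_{p_0}}j_{yy'}\,(y\cdot y').
\]
We apply Lemma \ref{mass} to each sum. For the first one we take $\Psi(p,p')=\sum_{y\neq y'\in I_{pp'}}p'\cdot A_{yy'}$, and we obtain $\sum_{y,y'\in Z_q}k_{yy'}\,(q\cdot A_{yy'})$.

For the second one we take $\Psi(p,y)=\sum_{y'\in Z_p}j_{yy'}\,(y\cdot y')$ if $y\in Z_p$, and zero otherwise. We obtain $\sum a\,k_{qq'}j_{qq'}=\sum_{y,y'\in Z_q}q\cdot A_{yy'}$.

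The two expressions add up to $\sum a\,\Phi$. The last inequality of the statement follows from $\tr T^4\geq\tr T^2=d^2-s$ (Lemma \ref{integ}).
\end{proof}

We shall bound $\Phi$ from below by a counting argument. Let $Y\subset Z_q$ be a $\G_q$-orbit, and let $O$ be a $\G_q$-orbit consisting of $r$ partners. The proportion $x=|Y\setminus Z_{q'}|/|Y|$ is the same for all $q'\in O$. Counting non-incident pairs in two ways, we get
\begin{equation}\label{count}
|O\setminus Z_y|=rx\qquad\text{for every }y\in Y.
\end{equation}
In particular $rx$ is an integer. This will be combined with the following lemma.

\begin{lemma}\label{elem}
Let $r>0$ and $x,z\in[0,1]$.
\begin{enumerate}
\item If $rx\geq1$, then $\bigl(2+r(1-2x)_+\bigr)x\geq1$ and $\bigl(2+r(1-x)\bigr)x\geq1+x$.
\item If $r(x+z)\geq2$, then $\bigl(2+r(1-x-z)_+\bigr)(x+z-2xz)\geq2-x-z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is immediate. For the second, put $t=x+z$. Then $x+z-2xz\geq t(2-t)/2$, and $(2+r(1-t)_+)\,t\geq2t+2(1-t)_+\geq2$.
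\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}\label{s:proof}

By Lemma \ref{prim} and Example \ref{trace}, Theorem \ref{main} reduces to the inequality $g\leq d^2-1$ for primitive pairs with $s>0$. It is clear if $d=1$, since then $s=1-g$, and also if $d\geq2$ and $g\leq1$. So we keep the setting of Section \ref{s:deg}. We distinguish whether $D$ is irreducible or reducible.

\subsection{Irreducible case}

Here $Z_q$ is a single $\G_q$-orbit. Let $q'$ be a partner whose orbit $O$ has $r$ elements, and put $x=j_{qq'}/d>0$. By \eqref{count}, $rx\geq1$, and for $y,y'\in Z_q$ the set $I_{yy'}$ contains $q$ and at least $r(1-2x)_+$ points of $O$. Lemma \ref{elem} gives $k_{yy'}+1\geq1/x$, so $\Phi(q')\geq d\,k_{qq'}$. Summing \eqref{row} over $y\in Z_q$, we obtain
\[
\sum a\,\Phi\geq d\sum a\,k_{qq'}\geq d^2w.
\]
By Proposition \ref{basic}, $w<d^2-1$. This proves Theorem \ref{main} in the irreducible case.

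\begin{proof}[Proof of Theorem \ref{second}]
As $d\geq3$, the monodromy is transitive, so $D$ is irreducible. All points of $Z_q$ have height one, and $Z_y\cdot q=s/d$ for $y\in Z_q$. By hypothesis all unordered pairs of partners are conjugate, so they have the same invariant $k$, with $1\leq k\leq d-1$. Hence
\[
\sum a\,\Phi=(k+1)(d-k)\,(dw+s).
\]
If $k\leq d-2$, then $(k+1)(d-k)\geq2(d-1)$, and Proposition \ref{basic} gives
\begin{equation}\label{half}
2(d-1)(dw+s)\leq d^4-\tr T^4-ds<d^2(d^2-1).
\end{equation}
This implies $g\leq d(d+1)/2$. Therefore $k=d-1$.

Each point now has $d(d-1)/k=d$ partners. Two partners $y',y''$ of a point satisfy $k_{y'y''}\geq d-2>0$, so they are partners of each other. Thus the sets $F(y)$, formed by $y$ and its partners, are the fibres of a covering $\varphi:C\to C'$ of degree $d+1$. Any two points of $Z_y$ are partners, so
\[
Z_y=F(\sigma y)\setminus\{\sigma y\}
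\]
for a unique point $\sigma y$, and this defines a morphism $\sigma:C\to C$.

If $y,y'$ are partners, then $Z_y$ meets $Z_{y'}$; hence $\sigma$ sends fibres to fibres. For $p\in Z_y$ we get $y\in Z_p\subset F(\sigma p)=F(\sigma^2y)$. On the other hand $y\notin Z_{\sigma y}$, because $\sigma y\notin Z_y$. So $\sigma^2y=y$.

Finally, $T=\sigma^*(\varphi^*\varphi_*-1)$ gives $\tr T^2=d^2g(C')+g-g(C')$. Since $\tr T^2<d^2$, we have $C'=\PP^1$, and $B$ is a twisted trace curve.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
The curves in the list have the stated self-intersection. Conversely, let $B^2>0$. If the pair is not primitive, it comes from a pair of degree one, which has genus zero. This is the first case.

Let the pair be primitive. Since $C$ has no self-map of degree two, $D$ is irreducible (as observed in \cite{S3}). A transitive group of degree three is transitive on unordered pairs, so Theorem \ref{second} applies for $g\geq7$. For $g=6$ we only have to exclude \eqref{half}, which reads $\tr T^4\leq21-9s$. As $\tr T^4\geq9-s$, it forces $s=1$, $\tr T^2=8$ and $\tr T^4\leq12$. Then $U=T^2-1$ has $\tr U=2$ and $\tr U^2\leq2$, against Lemma \ref{integ}.
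\end{proof}

\subsection{Reducible case}

Now $D=E+E^t$, where $E$ is irreducible and $E^t$ is its transpose. Accordingly, $Z_y$ is the disjoint union of two $\G_y$-orbits $Z_y^+$ and $Z_y^-$, with $d^+$ and $d^-$ elements, and $p\in Z_y^+$ if and only if $y\in Z_p^-$. We put
\[
\alpha=d^+/d,\qquad\beta=d^-/d,\qquad\rho=d^-/d^+.
\]
The points of $Z_y^\pm$ have height $\rho^{\pm1}h(y)$, and $Z_y^\pm\cdot Z_y=\frac s2h(y)$ because $E\cdot D=E^t\cdot D$.

\emph{We assume that $w\geq d^2-1$ and look for a contradiction.} By Proposition \ref{basic},
\begin{equation}\label{contra}
\sum a\,\Phi<d^2w.
\end{equation}
For a partner $q'$ we put
\[
x=|Z_q^+\setminus Z_{q'}|/d^+,\qquad z=|Z_q^-\setminus Z_{q'}|/d^-,
\]
and we denote by $r$ the size of its orbit. Then $rx$ and $rz$ are integers, not both zero. Averaging \eqref{row} over $Z_q^+$ and over $Z_q^-$ gives
\begin{equation}\label{rows}
\sum a(1-x)\geq w,\qquad\sum a(1-z)\geq w.
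\end{equation}
Let $\kappa^{++}$, $\kappa^{--}$ and $\kappa^{+-}$ be the minima of $k_{yy'}+1$ on $Z_q^+\times Z_q^+$, $Z_q^-\times Z_q^-$ and $Z_q^+\times Z_q^-$. Then
\begin{equation}\label{Phi}
\Phi/d^2\geq\alpha^2\kappa^{++}x(1-x)+\beta^2\kappa^{--}z(1-z)+\alpha\beta\kappa^{+-}(x+z-2xz).
\end{equation}
By \eqref{count}, with $O$ running over the orbits of partners,
\begin{equation}\label{kappa}
\kappa^{++}\geq2+\sum_Or(1-2x)_+,\qquad\kappa^{+-}\geq2+\sum_Or(1-x-z)_+,
\end{equation}
and similarly for $\kappa^{--}$. The difficulty comes from the partners with $xz=0$.

\medskip
\noindent\textbf{Assume first that $\boldsymbol{d^+=d^-=e}$.} All the points involved have height one, and both sums in \eqref{rows} are equal to $W=w+s/d$.

Let $K$, $K'$ and $K''$ be the contributions to $\sum_Or(1-x-z)_+$ of the orbits with $z=0$, with $x=0$, and with $xz>0$. Let $R$ be the number of partners with $x=0$. We put
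\[
\Lambda=\Phi/e^2+(K-K')(x-z)-2(2-x-z).
\]
Since $\sum a(x-z)=0$, \eqref{contra} gives
\begin{equation}\label{Lneg}
\sum a\,\Lambda<0.
\end{equation}
By \eqref{Phi} and \eqref{kappa},
\begin{align*}
\Lambda\geq{}&\kappa^{++}x(1-x)+\kappa^{--}z(1-z)+(2+K'')(x+z-2xz)\\
&+2Kx(1-z)+2K'z(1-x)-2(2-x-z).
\end{align*}
If $xz>0$, Lemma \ref{elem} shows that $\Lambda\geq0$.

To each orbit we attach the number $n=1/(x+z)=e/j_{qq'}$ and the positive integer $\tau=r(x+z)$. Thus $r=\tau n$ and $r(1-x-z)=\tau(n-1)$. On an orbit with $z=0$ we have $\kappa^{++}\geq n+R$, and therefore
\begin{equation}\label{Lz}
n\Lambda\geq2K+K''+R(1-1/n)-3(n-1).
\end{equation}
The orbit itself contributes $\tau(n-1)$ to $K$. Any other orbit with invariant $n'\geq n$ contributes at least $n-1$ to $K$ or to $K''$, or at least $n$ to $R$. So $\Lambda\geq0$, unless $\tau=1$, $r=n\geq2$, and $j_{qq'}$ is strictly smaller on this orbit than on all the others. The same holds for the orbits with $x=0$.

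By \eqref{Lneg}, there is exactly one orbit $O_0$ with $\Lambda<0$. Exchanging $E$ and $E^t$ if necessary, we may assume that $z=0$ on $O_0$. From now on $r$ and $j=e/r$ refer to $O_0$. By \eqref{Lz}, $R<r$.

We say that $y,y'$ are \emph{close} if $j_{yy'}=j$. All ordered close pairs are conjugate, and $j_{yy'}\geq j$ for all $y\neq y'$. Since $z=0$ and $rx=1$ on $O_0$, the $r$ sets $A_{yy'}$ with $y'$ close to $y$ form a partition of $Z_y^+$. There are two possibilities.

\smallskip
(a) \emph{The sets $A_{yy'}$, for $y,y'$ close, contain no close pair.}

Let $q'\in O_0$. In the sum defining $\Phi(q')$ we have $y'\in Z_q^+$. By \eqref{kappa}, $k_{yy'}+1\geq r+R$ if $y\in Z_q^+$, and $k_{yy'}+1\geq r+1+K'$ if $y\in Z_q^-$. Put $M=\max(1,R)$. Both lower bounds are at most $r+M$. Together with $K\geq r-1$, they give for $\sum_{O_0}\Lambda$ the lower bound
\[
-(r-R)(1-1/r)\geq-(r-M).
\]
But the terms in which $y$ and $y'$ are close are equal to $d-j+1$. We count them. They correspond to the quadruples $(y,y',q,q')$, with our fixed $q$, in which $y,y'$ are close, $q,q'$ are close, $q\in I_{yy'}$ and $q'\in A_{yy'}$. By Lemma \ref{mass} we may count them fixing $y$ instead of $q$. There are $r$ choices for $y'$ and $j$ choices for $q'$. All $r$ points close to $q'$ lie in $Z_y$, because $y\in Z_{q'}^-$, and by assumption none of them lies in $A_{yy'}$. So there are $r^2j=re$ terms.

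The lower bound can thus be increased by
\[
\frac{re\,(d-j+1-r-M)}{e^2}=2r-1-\frac{r+M-1}{j}\geq r-M.
\]
Hence $\Lambda\geq0$ on $O_0$, a contradiction.

\smallskip
(b) \emph{For $y,y'$ close, the set $A=A_{yy'}$ contains a close pair.}

Take $h(y)=1$. The group $\G_y$ is transitive on $Z_y^+$ and preserves the partition above. So every point of $A$ is close to some other point of $A$, and $A$ contains at least $j$ ordered close pairs $(p,p')$. For these, $c_{pp'}=c_{yy'}$. By \eqref{row}, $\sum_{p\neq p'\in A}p\cdot p'=jW-c_{yy'}$. Hence, by Lemma \ref{local}, the sum $S=\sum_{p\in A}Z_p$ satisfies
\[
S^2\geq j\,c_{yy'}+j\,(jW-c_{yy'})=j^2W.
\]
On the other hand $y\cdot S=js/d$, so $\langle v_y,v_S\rangle=j(d-s/d)$ by \eqref{hodge}. As $\|v_y\|^2=g$, the Cauchy-Schwarz inequality and \eqref{hodge} give
\[
g-1+\frac sd=W\leq\frac{S^2}{j^2}\leq d^2-\frac{(d-s/d)^2}{g}.
\]
This forces $g=d^2$, and then $s/d\leq1-(1-s/d^2)^2<2s/d^2$. This is impossible for $d\geq2$.

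\medskip
\noindent\textbf{Assume now that $\boldsymbol{d^+\neq d^-}$.} Since every non-constant self-map of $C$ is an automorphism, $d^\pm\geq2$ and $d\geq5$.

A partner $q'$ has height $1$, $\rho^{-2}$ or $\rho^2$. Comparing heights, we see the following.
\begin{itemize}
\item If $h(q')=1$, then $Z_q^\pm\cap Z_{q'}\subset Z_{q'}^\pm$.
\item If $h(q')=\rho^{-2}$, then $I_{qq'}=Z_q^-\cap Z_{q'}^+$, so $x=1$ and $1-z\leq\alpha/\beta$.
\item If $h(q')=\rho^2$, then $z=1$ and $1-x\leq\beta/\alpha$.
\end{itemize}

The classes $F(p)=\{p'\in V\ |\ Z_{p'}^-=Z_p^-\}$ are the fibres of a covering $f:C\to C'$ of some degree $m\geq1$, and each $Z_y^+$ is a union of classes. Put $F=F(q)$, and let $W_F$ be the total weight of the partners in $F$.

Let $\kappa^*$ be the minimum of $|Z_y^+\cap Z_{y'}^+|$ for $y,y'\in Z_q^-$. Clearly $\kappa^{--}\geq\kappa^*+1$ and $\kappa^*\geq m$. Let $q'\notin F$ be a partner of height one, so that $z>0$. The count \eqref{count}, applied to the $\G_q$-orbit of the class $F(q')$, gives $\kappa^*\geq m\bigl(1+(1-2z)_+/z\bigr)$. Thus $\kappa^*z\geq m\max(z,1-z)$, and for such a partner
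\begin{equation}\label{mult}
\kappa^*z\geq\frac m2,\qquad\kappa^{--}z\geq\frac{m+1}2.
\end{equation}

\noindent\textbf{Claim:} If $\beta\geq1/3$, then $W_F\leq d^2/4$.

\smallskip
\noindent\emph{Proof of the claim:} We may assume $m\geq2$. Let $\Pi$ be the orthogonal projection of $H$ onto the orthogonal complement of $f^*H^0(C',K_{C'})$, so that $v_{F(p)}=m\,v_p(1-\Pi)$. Write $v_{Z_y^+}=v_yT_E$, where $T_E$ is the operator induced by $E$. Since $Z_y^+$ is a union of classes, $T_E\Pi=0$. As $T=T_E+T_E^*$, we get $\Pi T\Pi=0$, and therefore $\tr(T\Pi T)\leq\frac12\tr T^2$. By \eqref{hodge},
\[
\sum_{q'\in F\setminus\{q\}}(Z_q\cdot Z_{q'}-s)=m\,\tr(T\Pi T)\leq\frac m2(d^2-s).
\]
For $q'\in F$ we have $I_{qq'}\supset Z_{q'}^-$, so $I_{qq'}\cdot Z_{q'}\geq s/2$. Lemma \ref{local} now gives
\begin{equation}\label{fib}
\sum_{q'\in F\setminus\{q\}}(c_{qq'}+j_{qq'}\,a)<\frac{md^2}2.
\end{equation}
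Each $A_{qq'}$ occurring here is a non-empty union of classes in $Z_q^+$. Hence $W_F<d^2/2<w$, and $W_F<d^2/4$ if every $A_{qq'}$ contains at least two classes. If some $A=A_{qq'}$ is a single class, then
\[
c_{qq'}=A\cdot Z_q-A^2\geq-A^2=\rho m(w-W_F)\geq\frac m2(w-W_F).
\]
In this case \eqref{fib} gives $W_F<d^2-w\leq1$. $\Diamond$

\smallskip
By symmetry, two cases remain.

\smallskip
(a) $\beta>2/3$. Let $h(p)=1$ and $S=\sum_{y\in Z_p^-}Z_y$, so that $S^2\leq d^2d^+d^-$. By Lemma \ref{local},
\[
S^2\geq\sum_{y\neq y'\in Z_p^-}(Z_y^+\cap Z_{y'}^+)\cdot A_{yy'}.
\]
By Lemma \ref{mass}, applied as in Proposition \ref{basic}, the right-hand side equals
\[
\sum_{y,y'\in Z_q^-}|Z_y^+\cap Z_{y'}^+|\,(q\cdot A_{yy'})\geq(d^-)^2\sum a\,\kappa^*z(1-z).
\]
Every partner outside $F$ satisfies $\kappa^*z\geq m/2$. This is \eqref{mult} in height one, and in the other heights $z>1/2$. Using \eqref{rows} we get $\frac m2(w-W_F)\leq d^2d^+/d^-$.

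The left-hand side is at least $w/2$, since $W_F=0$ for $m=1$ and $W_F\leq w/2$ by the Claim. As $2d^+\leq d^--1$, we obtain $w\leq d^2(1-1/d^-)<d^2-1$, a contradiction.

\smallskip
(b) $1/3\leq\alpha,\beta\leq2/3$. The number $u=|F\cap Z_y|\geq1$ is the same for all $y\in Z_q^+$, and $\kappa^{+-}\geq u+1$. For a partner $q'$ we define
\[
\varepsilon^-=\begin{cases}
2\alpha x-1&\text{if }q'\in F,\\
\frac12\beta(m-1)(1-z)&\text{if }h(q')=1,\ q'\notin F,\\
u\alpha(1-z)&\text{if }h(q')=\rho^{-2},\ z>0,\\
u\alpha-\beta&\text{if }h(q')=\rho^{-2},\ z=0,\\
0&\text{if }h(q')=\rho^2.
\end{cases}
\]
The fourth line occurs only if $\alpha>\beta$. So $\varepsilon^-\geq0$ outside $F$. We define $\varepsilon^+$ in the same way, with $E$ and $E^t$ exchanged. Then
\begin{equation}\label{eps}
\Phi/d^2\geq\alpha(1-x)+\beta(1-z)+\alpha\varepsilon^++\beta\varepsilon^-.
\end{equation}
Indeed, in height one we insert in \eqref{Phi} the bound \eqref{mult}, its analogue for $\kappa^{++}$, and the bound for the last term given by \eqref{kappa} and Lemma \ref{elem}. The latter is $\alpha\beta(2-x-z)$ if $xz>0$, and $\alpha\beta(1+x+z)$ if $xz=0$. In height $\rho^{-2}$ we use $x=1$, $\kappa^{+-}\geq u+1$, and $\kappa^{--}z\geq1$ for $z>0$. Height $\rho^2$ is symmetric.

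By \eqref{rows} and \eqref{eps}, we contradict \eqref{contra} as soon as $\sum a\,\varepsilon^-\geq0$ and $\sum a\,\varepsilon^+\geq0$. By symmetry it is enough to prove the first inequality, and we may assume $m\geq2$. Then $u\leq m-1$, because the partners in $F$ have $x>0$. By the Claim and \eqref{rows},
\[
W_F\leq\frac{d^2}4,\qquad\sum_{q'\notin F}a(1-z)\geq\frac{3d^2}4-1.
\]
If $u\geq2$, then $m\geq3$ and $\varepsilon^-\geq(1-z)/3$ outside $F$. On $F$ we have $\alpha x=j_{qq'}/d\geq2/d$. So
\[
\sum a\,\varepsilon^-\geq\frac13\Bigl(\frac{3d^2}4-1\Bigr)-\Bigl(1-\frac4d\Bigr)\frac{d^2}4>0.
\]
If $u=1$, then $x=1$ on $F$, and there is nothing to prove unless $\alpha<1/2$. In that case $\varepsilon^-\geq-1/3$ on $F$ and $\varepsilon^-\geq(1-z)/4$ outside $F$. So
\[
\sum a\,\varepsilon^-\geq\frac14\Bigl(\frac{3d^2}4-1\Bigr)-\frac{d^2}{12}>0.
\]
This completes the proof of Theorem \ref{main}. \qed

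\section{Further comments}\label{s:further}

\subsection{The Brill-Noether range}

\begin{proof}[Proof of Theorem \ref{BN}]
Suppose that $s>0$ and $g<p_a(B)\leq2g-2$. Then $g\geq3$, and $(C,B)$ is a pair of degree $d\geq2$. We show first that $g=3$ and that there is a symmetric endomorphism $U$ with
\begin{equation}\label{U}
U^2=1,\qquad\tr U=-1,\qquad\tr(TU)=d+1.
\end{equation}

Let $d=2$. By \eqref{inter} and \eqref{adj}, $\tr T^2\leq3$ and $p_a(B)=2g-\frac12(\tr T^2-\tr T)$. So $T\neq0$, and Lemma \ref{integ} gives $g=3$ and $T^2=1$. Then $p_a(B)=4$ and $\tr T=-1$. We take $U=T$.

Let $d\geq3$. Since $(\tr T)^2\leq g\,\tr T^2<gd^2$, \eqref{adj} gives
\[
4g-7>d\,(2g-3-\sqrt g).
\]
This fails for $g\geq4$, and for $g=3$ it forces $d=3$. Then $p_a(B)=4$, so $\tr T=-3-s$. The inequality $(3+s)^2\leq3(9-s)$ gives $s=1$, $\tr T=-4$ and $\tr T^2=8$. Hence $U=T+1$ has $\tr U=-1$, $\tr U^2=3$ and $\tr(TU)=4$. By Lemma \ref{integ}, $U^2=1$.

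Now $U$ is an automorphism of the polarized Jacobian. By Torelli's theorem $U=\pm\sigma^*$ for an involution $\sigma$ of $C$, and we can choose the sign $+$ if $C$ is hyperelliptic. If $C$ is a plane quartic the sign is also $+$. Otherwise $\sigma$ would have $2-2\tr\sigma^*=0$ fixed points, whereas an involution of $\PP^2$ fixes a line pointwise.

The curve $B_\sigma=\{y+\sigma(y)\ |\ y\in C\}$ thus has degree one and endomorphism $U$. By \eqref{inter} and \eqref{U}, $B\cdot B_\sigma=-1$. This is impossible, because $B$ is nef.
\end{proof}

\subsection{A moduli dimension in degree two}

The family (D10.3) in the Classification Theorem of \cite{S2} is a two-dimensional family of dihedral covers. It gives pairs of degree two with $g=2$ and $B^2=1$, where $B$ is smooth and hyperelliptic of genus three. The moduli dimension of $C$ is listed there as ``$1$ or $2$'', and it is conjectured that the map $\eta$ sending a cover to $[C]\in\mathcal M_2$ has finite fibres.

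\begin{proposition}
For the family \textup{(D10.3)} the fibres of $\eta$ are finite. Hence the curves $C$ depend on two moduli.
\end{proposition}

\begin{proof}
The pair $(C,B)$ determines the cover, which is the normalization of $D$ with its two involutions. So an infinite fibre would give a non-constant algebraic family of such curves $B$ in a fixed surface $C^{(2)}$.

By \eqref{adj}, $\tr T=1$. The Abel-Jacobi map of $C^{(2)}$ is the blow-up of a point $o$ of the Jacobian. Its exceptional curve $|K_C|$ has degree one and endomorphism $-1$, so it meets $B$ with total multiplicity $3$ by \eqref{inter}. Thus the image of each $B$ is singular at $o$.

By Pirola's rigidity theorem \cite{Pi}, an irreducible curve with hyperelliptic normalization in an abelian variety moves, as a hyperelliptic curve, only by translations. Only finitely many translates of a given curve are singular at $o$. So the family is constant, a contradiction.
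\end{proof}

\end{document}
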